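# $E_{11}$, exceptional field theory and the necessity of the section condition

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine, at all levels, the Lie algebra generated by the gauge transformations of the non-linear realisation of $E_{11}\otimes_s l_1$ when the fields depend on an arbitrary linear space of generalised coordinates. If this space violates the section condition, the whole vielbein is pure gauge. If it obeys the condition, the fields of mixed symmetry are pure gauge and the others transform as in the supergravity theory described by exceptional field theory. Thus the section condition is not a consequence of truncating $E_{11}$. Restricting the parameters in place of the fields does not help, since the rigid symmetries and a single non-linear coordinate transformation already generate all polynomial local $E_{11}$ rotations. Finally, we show that in eleven dimensions any $E_{11}$ invariant, generally covariant system of local equations for the vielbein alone has vanishing linearisation about flat space. Such a theory therefore needs additional fields.

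## 1 Introduction

The maximal supergravity theory in $D$ dimensions has a rigid $E_{11-D}$ symmetry [1]. West proposed that these symmetries are all parts of one Kac-Moody algebra, $E_{11}$ [2], and that the underlying theory is the non-linear realisation of its semi-direct product with the first fundamental representation $l_1$ [3]. This theory has infinitely many fields, collected in a vielbein $E$, and they depend on one coordinate for each generator of $l_1$. A gauge transformation compatible with $E_{11}$ was given in [4]. With a world index on the parameter it reads [5]

$$
\delta E_\Pi{}^A=\Lambda^\Gamma\partial_\Gamma E_\Pi{}^A+(D^{\underline\alpha})_\Pi{}^\Sigma\,(D_{\underline\alpha})_\Gamma{}^\Theta\,\partial_\Theta\Lambda^\Gamma\,E_\Sigma{}^A ,
\tag{1.1}
$$

where the $D^{\underline\alpha}$ are the matrices of the $l_1$ representation.

Exceptional field theory [6], like Siegel theory before it [7], uses finitely many of these fields and coordinates. Its gauge transformations [8] require a section condition, which restricts the coordinates on which the fields may depend. When this condition is solved one finds eleven-dimensional or IIB supergravity. Tumanov and West [5] evaluated equation (1.1), and the associated field strengths, at low levels in five dimensions. After discarding the higher level fields, coordinates and parameters they recovered the formulae of exceptional field theory. They concluded that this theory is a truncation of the $E_{11}$ theory, and suggested that it might need the section condition only because of the truncation.

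This suggestion has remained in dispute. Low level $E_{11}$ field equations were derived without a section condition in [9,10]. Bossard, Kleinschmidt, Palmkvist, Pope and Sezgin then found that the linearised low level equations are gauge invariant only if the condition is imposed [11]. The condition was solved for a general Kac-Moody algebra in [12], where it was also shown that the commutator of two gauge transformations in general contains further, ancillary, transformations. An $E_{11}$ exceptional field theory, which assumes the section condition and contains additional constrained fields, was developed in [13,14].

On the other side, West has proposed to replace the section condition by a closure condition on the parameters [15]. Glennon and West have recently found conditions on the parameters under which the linearised low level equations are invariant, and argue that the fields need no restriction [16]. The arguments for the section condition have concerned particular equations at low levels. They leave open the possibility that the untruncated theory, with suitable equations, behaves differently.

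In this paper we study the algebra that the transformations generate. Any theory invariant under equation (1.1) is invariant under this algebra, so no knowledge of the dynamics is needed. We obtain four results, all valid without truncation.

1. Let the fields and parameters be arbitrary functions of some linear space of coordinates. If this space violates the section condition, then every variation of the vielbein is a gauge variation. This holds whatever other fields are present.
2. If the space obeys the section condition, the algebra consists of coordinate transformations, the usual form gauge transformations, and arbitrary shifts of all fields of mixed symmetry. The transformations found in [5] are then exact, and they extend to all dimensions $3\le D\le 8$.
3. If the fields are unrestricted, then the rigid symmetries and one local symmetry of a very general kind generate all polynomial local $E_{11}$ rotations.
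4. Even with the section condition, the vielbein alone cannot obey $E_{11}$ invariant, generally covariant equations that restrict its fluctuations about flat space.

Part of the second result was known. The obstruction to a covariant dual graviton was studied in [17,18], and the shift of this field appears in [13,18]. The closure of the non-negative level part of $E_{11}$ with gauge transformations was considered in [19]. The third result is an analogue of Ogievetsky's theorem [20] that the affine and conformal algebras generate all polynomial vector fields. To our knowledge the first, third and fourth results are new.

In section two we review the non-linear realisation and fix our notation. In section three we extract shift symmetries from the commutator of two gauge transformations. The four results are derived in sections four to seven. Appendix A contains a classification of subspaces on which the first result depends. It extends the classification of sections in [12] and the Peterson-Kac description of the highest weight orbit [21].

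## 2 Review of the non-linear realisation and its gauge transformations

Let $\mathfrak g$ be the split real form of $E_{11}$. Its Dynkin diagram is the chain of nodes $1,\ldots,10$ with node $11$ attached to node $8$, and its Chevalley generators are $e_i,f_i,h_i$. The algebra is simple and infinite dimensional. We normalise its invariant form so that real roots have square two, and use the form to identify weights with elements of the Cartan subalgebra. The standard facts we use can be found in [22].

The height of a root is the sum of its coefficients in the basis of simple roots. Since the vielbein contains generators of all positive heights, we work in the completion $\hat{\mathfrak g}$, in which infinite sums are allowed if the heights are bounded below. A hat on a subspace will denote its closure, where a sequence converges if its terms eventually agree below any given height. A closed subspace that is invariant under the Cartan subalgebra contains the root components of each of its elements. As $\mathfrak g$ is simple, it follows that *every non-zero $\mathfrak g$-invariant subspace of $\hat{\mathfrak g}$ is dense*.

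The derivatives $\partial_\Pi$ belong to the irreducible module $V$ whose highest weight $\lambda$ is the first fundamental weight. We have $(\lambda,\lambda)=\frac12$, and we denote the highest weight vector by $v$. The parameters belong to $l_1=V^*$, the space of all linear functions on $V$. Each $k\in V$ defines a coordinate $k\cdot z$, and the gradient $df$ of a function takes values in $V$.

For $k\in V$ and $\xi\in V^*$ define $\mu(k,\xi)\in\hat{\mathfrak g}$ by

$$
(\mu(k,\xi),R)=\langle\xi,Rk\rangle\qquad\text{for all }R\in\mathfrak g .
\tag{2.1}
$$

This lies in $\hat{\mathfrak g}$ because generators of large height annihilate $k$. If $k$ has weight $\nu$ and $\xi$ has weight $-\nu'$, then $\mu(k,\xi)$ has weight $\nu-\nu'$. For $\nu'=\nu$ it equals $\langle\xi,k\rangle\nu$. Invariance of the form gives

$$
[R,\mu(k,\xi)]=\mu(Rk,\xi)+\mu(k,R\xi),\qquad R\in\hat{\mathfrak g}.
\tag{2.2}
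$$

The vielbein is a group element $E(z)$. It is defined up to local transformations acting on the right and generated by the Cartan involution invariant subalgebra $I_c(E_{11})$. We use these to put $E$ in the Borel subgroup, and as in [5] we take the involution that gives Euclidean signature.

Fix a subspace $S\subset V$. By a function we mean a smooth function of finitely many of the coordinates $k\cdot z$ with $k\in S$. A transformation is a pair $(u,a)$, where $u$ is a vector field and $a$ is a $\hat{\mathfrak g}$-valued function whose heights are bounded below. It acts by

$$
\delta E=u\cdot\partial E+aE ,
\tag{2.3}
$$

and, up to an overall sign, the commutator of two such variations is

$$
[(u,a),(w,b)]=\big([u,w],\;u\cdot\partial b-w\cdot\partial a+[a,b]\big).
\tag{2.4}
$$

If the parameter $\Lambda$ depends on the coordinates $y_j=k_j\cdot z$, equation (1.1) is the transformation

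$$
L_\Lambda=(\Lambda,\mu(\partial\Lambda)),\qquad \mu(\partial\Lambda)=\sum_j\mu\Big(k_j,\frac{\partial\Lambda}{\partial y_j}\Big).
\tag{2.5}
$$

A transformation $(0,a)$ in which $a$ has height at least $N$ changes only the fields of height at least $N$. For large $N$ it is therefore invisible to any given equation that contains finitely many fields. We call a Lie algebra of transformations *complete* if it contains $(u,a)$ whenever, for every $N$, it contains some $(u,a_N)$ with $a-a_N$ of height at least $N$. The *gauge algebra* $\mathcal G(S)$ is the smallest complete Lie algebra containing all the $L_\Lambda$.

The rigid $E_{11}$ group is generated by the $\exp(tf_i)$ and the exponentials of elements of $\hat{\mathfrak g}$ of positive height. By equation (2.2), a rigid transformation $\gamma$ maps $\mathcal G(S)$ to $\mathcal G(\gamma S)$.

In this notation the section condition [11,12] is

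$$
\mu(k,\xi)\,l=\langle\xi,l\rangle\,k-\tfrac12\langle\xi,k\rangle\,l\qquad\text{for all }k,l\in S,\ \xi\in V^* .
\tag{2.6}
$$

A subspace that obeys it is called a section.

Some special subspaces will be important. Let $J$ be empty, or a connected set of nodes containing node $1$, and let $\mathfrak g_J$ be the corresponding subalgebra. Let $V_J=U(\mathfrak g_J)v$. It is the sum of the weight spaces $\lambda-\beta$ for which $\beta$ involves only nodes of $J$. The possibilities are listed below.

| $J$ | $\mathfrak g_J$ | $\dim V_J$ |
|---|---|---|
| $\{1,\ldots,d-1\}$, $1\le d\le 11$ | $sl(d)$ | $d$ |
| $\{1,\ldots,8,11\}$ | $sl(10)$ | $10$ |
| $\{1,\ldots,9,11\}$ | $so(10,10)$ | $20$ |
| all nodes | $E_{11}$ | $\infty$ |

The second row gives the space-time of the IIB theory. The third gives the doubled space-time of Siegel theory, and we denote this space by $V_{20}$.

A *boundary node* is a node $i\notin J$ with $f_iV_J\neq0$. These are the nodes adjacent to $J$, or node $1$ if $J$ is empty. Let $\mathfrak u_J$ be spanned by the positive root spaces that involve a boundary node, and let $\mathfrak q_J$ be the completed parabolic subalgebra with nilpotent part $\hat{\mathfrak u}_J$. Then $\mathfrak q_J$ preserves $V_J$ and $\mathfrak u_J$ annihilates it. By equation (2.1), $\mu(k,\xi)\in\mathfrak q_J$ for $k\in V_J$.

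When $V_J$ is finite dimensional it is easy to find how this element acts on $V_J$. Its $\mathfrak g_J$ component follows from equation (2.1), because the invariant form is the trace over $V_J$ for $sl(d)$ and half the trace for $so(10,10)$. The rest acts as a scalar, which by $\mathfrak g_J$ invariance is a multiple of $\langle\xi,k\rangle$. The multiple is fixed by $\mu(v,\xi)v=\frac12\langle\xi,v\rangle v$. For the first two rows of the table one finds equation (2.6), so these spaces are sections. For $k,l\in V_{20}$ one finds

$$
\mu(k,\xi)\,l=\langle\xi,l\rangle\,k-(k\cdot l)\,\xi-\tfrac12\langle\xi,k\rangle\,l .
\tag{2.7}
$$

Here the dot is the $so(10,10)$ metric, which we have used to regard the restriction of $\xi$ as a vector of $V_{20}$. Thus a subspace of $V_{20}$ is a section exactly when it is null.

## 3 The commutator of two gauge transformations

Let $h,h'$ be functions and $\xi,\eta\in V^*$ constants, and put $\Lambda=h\langle\xi,dh'\rangle\eta-h'\langle\eta,dh\rangle\xi$. In the difference below the second derivatives cancel, and equations (2.4) and (2.5) give

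$$
[L_{h\xi},L_{h'\eta}]-L_\Lambda=\big(0,\;C(dh,dh';\xi,\eta)\big),
\tag{3.1}
$$

where

$$
C(k,l;\xi,\eta)=[\mu(k,\xi),\mu(l,\eta)]-\langle\xi,l\rangle\,\mu(k,\eta)+\langle\eta,k\rangle\,\mu(l,\xi).
\tag{3.2}
$$

Up to conventions this is the expression that is set to zero in [15]. On a section it gives the ancillary transformations of [12].

Although $C$ contains derivatives of the parameters, it generates transformations with an undifferentiated arbitrary parameter. Take $k\in S$, put $y=k\cdot z$, and let $f$ be any function. Since $C$ is bilinear in its first two arguments,

$$
C\big(d(fy),dy;\xi,\eta\big)-C\big(df,d(\tfrac12y^2);\xi,\eta\big)=f\,C(k,k;\xi,\eta).
\tag{3.3}
$$

Define the *shift algebra* by

$$
\mathfrak s(S)=\{R\in\hat{\mathfrak g}:\ (0,fR)\in\mathcal G(S)\text{ for every function }f\}.
$$

It is a closed subalgebra of $\hat{\mathfrak g}$. By completeness, $\mathcal G(S)$ contains $(0,a)$ for every $\mathfrak s(S)$-valued function $a$. Equation (3.3) says that

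$$
C(k,k;\xi,\eta)\in\mathfrak s(S)\qquad\text{for all }k\in S .
\tag{3.4}
$$

We also have

$$
[L_{y\xi},(0,fR)]=\big(0,\;y\langle\xi,df\rangle R+f[\mu(k,\xi),R]\big).
\tag{3.5}
$$

Hence $\mathfrak s(S)$ is invariant under the closed subalgebra $\mathfrak p(S)$ generated by the $\mu(k,\xi)$ with $k\in S$.

We now show that the shift algebra is never zero. Let $P\in V^*$ have weight $-\lambda$, with $\langle P,v\rangle=1$, so that $\mu(v,P)=\lambda$. Let $R$ belong to a positive root $\alpha$ and put $n=(\lambda,\alpha)$. Since $Rv=0$, equations (2.2) and (3.2) give

$$
\mu(v,RP)=-nR,\qquad C(v,v;P,RP)=-n(n-1)R .
\tag{3.6}
$$

In the eleven-dimensional decomposition, $n$ counts how often the index $1$ occurs on $R$. The dual graviton generator $R^{12\ldots8,1}$ has $n=2$, and so $C(v,v;\cdot,\cdot)\ne0$.

Suppose that $C(k,k;\cdot,\cdot)=0$ for some $k\neq0$. By covariance the same holds for $\exp(te_i)k$, which is a polynomial in $t$. Taking the highest power of $t$, it holds for the last non-zero vector $e_i^mk$. Repeating this finitely many times we reach a non-zero vector annihilated by all the $e_i$. This is a multiple of $v$, which is a contradiction. Thus

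$$
\mathfrak s(S)\neq0\qquad\text{whenever }S\neq0 .
\tag{3.7}
$$

A low level example shows what happens when the section condition fails. In eleven dimensions let $k\cdot z=x^1+x_{12}$. For $c=3,4$ we have $\mu(k,P_c)=K^1{}_c+\kappa R_{12c}$, with $\kappa$ a non-zero normalisation constant. Hence $C(k,k;P_3,P_4)=2\kappa R_{234}$. Modulo $I_c(E_{11})$, this shifts the three form component $A_{234}$ by an arbitrary function of $k\cdot z$.

## 4 The gauge algebra without the section condition

We now derive the following.

**Result 1.** *Let $S$ be any non-zero subspace of $V$. After a rigid $E_{11}$ transformation one of the following holds.*

*(a) $S=V_J$ with $\mathfrak g_J=sl(d)$. This happens exactly when $S$ obeys the section condition.*

*(b) $S$ is a subspace of $V_{20}$ that is not null. Then $\mathcal G(S)$ consists of all $(u,a)$ such that*

$$
a\in\mathfrak q_J,\qquad \mathrm{tr}\,a=-10\,\mathrm{div}\,u ,
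\tag{4.1}
$$

*where $J=\{1,\ldots,9,11\}$ and the trace is over $V_{20}$.*

*(c) $\mathfrak s(S)=\hat{\mathfrak g}$.*

*In cases (b) and (c) every variation of every vielbein is a gauge variation.*

Call a subspace $W\subset V$ *stable* if $\mu(k,\xi)l\in W$ for all $k,l\in W$ and $\xi\in V^*$. In appendix A we prove that every non-zero stable subspace is mapped to one of the $V_J$ by a rigid transformation.

Write $\mathfrak p=\mathfrak p(S)$ and $\mathfrak s=\mathfrak s(S)$, and let $W$ be the $\mathfrak p$-module generated by $S$. The set of $w\in V$ with $\mu(w,V^*)\subset\mathfrak p$ contains $S$, and it is $\mathfrak p$-invariant by equation (2.2). Therefore

$$
\mu(W,V^*)\subset\mathfrak p .
\tag{4.2}
$$

It follows that $W$ is stable, and we may assume that $W=V_J$. There are three possibilities.

Suppose first that $\mathfrak g_J=sl(d)$. Then $S\subset W$ obeys equation (2.6), so $S$ is itself stable and $S=W$. Conversely, if $S$ is a section then it is stable and $W=S$. As neither $V_{20}$ nor $V$ is a section, we are then in this case. This gives (a).

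Suppose next that $W=V$. The span of $\mu(V,V^*)$ is non-zero and $\mathfrak g$-invariant, and so it is dense. Equation (4.2) then gives $\mathfrak p=\hat{\mathfrak g}$. Thus $\mathfrak s$ is a closed $\mathfrak g$-invariant subspace, and it is non-zero by equation (3.7). This gives (c). Any variation $\delta E=bE$ is then produced by the gauge transformation $(0,b)$.

Suppose finally that $W=V_{20}$. As $S$ is not a section, it contains a vector $k$ with $k\cdot k\neq0$. Choose $\xi,\eta$ that vanish on $k$ and have independent restrictions to $V_{20}$. Equation (2.7) gives

$$
C(k,k;\xi,\eta)\,l=-(k\cdot k)\big(\langle\eta,l\rangle\xi-\langle\xi,l\rangle\eta\big),\qquad l\in V_{20}.
\tag{4.3}
$$

Here $\mathfrak q_J=so(10,10)\oplus\mathbb R\oplus\hat{\mathfrak u}_J$. So equation (4.3) shows that $\mathfrak s$ contains an element with a non-zero $so(10,10)$ component and no component along $\mathbb R$.

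If $f_iw\ne0$ for a weight vector $w$, then $\mu(w,\xi)$ is a non-zero multiple of $e_i$ for a suitable weight vector $\xi$. The same holds with $e_i$ and $f_i$ exchanged. By equation (4.2), $\mathfrak p$ therefore contains $so(10,10)$, $e_{10}$ and $\lambda=\mu(v,P)$. As $\lambda$ has non-zero trace on $V_{20}$, $\mathfrak p$ contains the whole Cartan subalgebra.

Consequently $\mathfrak s$ contains the root components of its elements. It meets $so(10,10)$ in a non-zero ideal, and so contains it. It then also contains $[e_{10},h_9]=e_{10}$. Being a closed subalgebra that contains all the $e_i$, it satisfies

$$
\mathfrak s\supset so(10,10)\oplus\hat{\mathfrak u}_J .
\tag{4.4}
$$

By equation (2.4) the pairs that obey equation (4.1) form a complete Lie algebra. By equation (2.7) it contains every $L_\Lambda$. Conversely, any such pair differs from an $L_\Lambda$ with the same vector field by a shift with values in the algebra of equation (4.4). This gives (b).

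It remains to show that the vielbein is pure gauge in case (b). Let $\rho=(\det E)^{-1/10}$, the determinant being over $V_{20}$. This is the dilaton density of Siegel theory. Given a variation $\delta E=bE$, with $b$ in the Borel subalgebra, we solve

$$
\mathrm{div}(\rho u)=-\tfrac1{10}\,\rho\;\mathrm{tr}\,b
$$

for $u$ by integrating along one coordinate. Put $a=b-(u\cdot\partial E)E^{-1}$. Then $(u,a)$ obeys equation (4.1) and produces the given variation. This completes the derivation.

No field equation has been used, and additional fields would not alter the commutators acting on $E$. In cases (b) and (c) there is no non-constant gauge invariant local function of the vielbein. Any invariant system of equations for $E$, linearised about any of its solutions, is satisfied by every fluctuation.

## 5 The gauge algebra on a section and exceptional field theory

Now let $S=V_J$ be a section of dimension $d$, and write $\mathfrak u=\mathfrak u_J$. Choose a basis $k^1=v,\ldots,k^d$ of $S$ with weights $\nu_a$. Let $x^a=k^a\cdot z$, and let $P_a\in V^*$ be the dual weight vectors. By equations (2.2) and (2.6), the elements $K^a{}_b=\mu(k^a,P_b)$ obey the commutation relations of $gl(d)$.

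On a root $\alpha$ the generator $K^a{}_a$, with no sum, has eigenvalue $n_a=(\nu_a,\alpha)$. For the roots of $\mathfrak u$ these integers are non-negative. This is clear for $a=1$, and the Weyl group of $sl(d)$ permutes the $\nu_a$ and preserves $\mathfrak u$. They are not all zero, since $\alpha$ involves a boundary node. Hence $\mathfrak u$ is a sum of tensors with upper indices, and

$$
\mathfrak u=\mathfrak f\oplus\mathfrak m,\qquad \mathfrak f=\bigoplus_{p\ge1}\wedge^pS\otimes M_p .
\tag{5.1}
$$

Here $\mathfrak f$ contains the forms, with multiplicity spaces $M_p$. The space $\mathfrak m$ contains the tensors of mixed symmetry, by which we mean all Young diagrams with at least two columns.

An irreducible tensor lies in $\mathfrak m$ exactly when it has a weight with $n_1\ge2$. Commuting with an element of $\mathfrak u$ cannot lower $n_1$, so $\mathfrak m$ is an ideal of $\mathfrak u$. The quotient is the algebra of forms studied in [23]. By $gl(d)$ covariance, its bracket is the wedge product times a bilinear map on the multiplicity spaces.

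**Result 2.** *On a section, $\mathcal G(S)$ consists exactly of the transformations*

$$
\big(u,\ \partial_au^b\,K^a{}_b+\omega+m\big),
\tag{5.2}
$$

*where $u$ is any vector field, $\omega$ is any closed form with values in $\hat{\mathfrak f}$, and $m$ is any function with values in $\hat{\mathfrak m}$.*

We first show that these transformations all occur. Equations (3.4) and (3.6) put every root space with $n_1\ge2$ in $\mathfrak s(S)$. As $\mathfrak s(S)$ is closed and $gl(d)$-invariant, it contains $\hat{\mathfrak m}$. The parameter $u^bP_b$ gives the terms in $u$. For $R\in\mathfrak f$ equation (2.2) gives

$$
\mu(k^a,RP_b)=-[K^a{}_b,R]=-k^a\wedge\iota_bR .
\tag{5.3}
$$

Thus the parameter $f\,RP_b$ gives $\omega=-df\wedge\iota_bR$. These span the exact forms, and every closed form on $\mathbb R^d$ is exact.

For the converse, note that the transformations of equation (5.2) form a complete Lie algebra. Indeed, the $m$ form an ideal. Modulo this ideal, the vector fields act on $\omega$ by the Lie derivative, and the wedge product of closed forms is closed.

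It remains to check that each $L_\Lambda$ has this form. Write $\Lambda=u^bP_b+\eta$, where $\eta$ vanishes on $S$. For $k\in S$ the element $\mu(k,\eta)$ is orthogonal to $\mathfrak q_J$, and so lies in $\hat{\mathfrak u}$. Let $\bar\mu(k,\eta)$ be its form part. Every root space with $n_1\ge0$ annihilates $v$, so $\mu(v,\eta)$ has only components with $n_1\geq1$. Hence $v\wedge\bar\mu(v,\eta)=0$. By $SL(d)$ covariance, $k\wedge\bar\mu(k,\eta)=0$ for all $k\in S$. Polarising this identity, we find

$$
d\Big(\sum_a\bar\mu(k^a,\partial_a\eta)\Big)=\sum_{a,b}k^b\wedge\bar\mu(k^a,\partial_a\partial_b\eta)=0,
$$

as required.

Since $\mathfrak m$ is an ideal, we can write $E=e^{m}E'$, where $E'$ contains only the metric, the scalars and the forms. The first factor can be gauged away. The known low level decompositions [2,24] tell us what remains.

- On the eleven-dimensional section it is the metric, the three form and the six form.
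- On the IIB section it is the metric, the two scalars, the four form, the doublets of two forms and six forms, the triplet of eight forms, and the ten forms.

These are the fields, with their duals, of the supergravity theories that exceptional field theory describes on these sections.

We can now make the comparison of [5] without discarding anything. Delete node $D$, where $3\le D\le8$, to obtain the level decomposition under $GL(D)\times E_{11-D}$. Every section is equivalent to a subspace of the eleven-dimensional or IIB section. Both of these lie in levels zero and one of $V$, so that $\partial=\partial_{(0)}+\partial_{(1)}$.

Take $\Lambda=\Lambda_1+\Lambda_2+\cdots$, where the subscript is the level. We have omitted the $D$-dimensional coordinate transformations, which are already contained in the vector field $u$ of equation (5.2). The level $r$ part of $\mu(\partial\Lambda)$ is

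$$
a_r=\mu(\partial_{(0)}\Lambda_r)+\mu(\partial_{(1)}\Lambda_{r+1}),\qquad r\ge0 ,
$$

and there are no negative levels. Writing $E=e^{A_1+A_2+\cdots}E_0$, we see that the fields up to any given level transform among themselves. In particular, the exact variations of the lowest fields are

$$
\delta E_0=\Lambda_1\cdot\partial E_0+a_0E_0,\qquad
\delta A_1=\Lambda_1\cdot\partial A_1+[a_0,A_1]+a_1 .
\tag{5.4}
$$

The element $a_0$ commutes with $SL(D)$. The generator $K=\sum_{a\le D}K^a{}_a$ is orthogonal to $E_{11-D}$, has $(K,K)=\frac12D(2-D)$, and acts as $-\frac D2$ on level one of $V$. Equation (2.1) therefore gives

$$
a_0=\frac{1}{D-2}\,(\partial\cdot\Lambda_1)\,K+\mu(\partial_{(1)}\Lambda_1)\big|_{E_{11-D}} .
\tag{5.5}
$$

Thus $a_0$ gives the generalised Lie derivative of exceptional field theory, with weight $1/(D-2)$ on the space-time vielbein and on the vectors. For $D=5$, equations (5.4) and (5.5) are equations (6.27)-(6.29) of [5] with $\Lambda^\mu=0$, after the redefinition of $\Lambda_2$ made there. The terms that were dropped vanish identically on the section.

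As a check, consider the 27 two forms in five dimensions. On the eleven-dimensional section six come from the three form, fifteen from the six form and six from the dual graviton. Result 2 says that the last six can be shifted away. They are precisely the components that drop out of the combination $d^{MNP}\partial_NB_{\mu\nu P}$, through which the two forms enter exceptional field theory [6].

## 6 Conditions on the parameters

The proposal of [15,16] is to let the fields depend on all the coordinates and to restrict only the parameters. Result 1 does not apply to it, since there the parameters were arbitrary. However, a theory with unrestricted fields is invariant under the translations $(\xi,0)$ and under the rigid transformations

$$
(u_R,R),\qquad u_R\cdot\partial\,(k\cdot z)=(Rk)\cdot z,\qquad R\in\mathfrak g ,
\tag{6.1}
$$

and we can use these instead.

Take $S=V$. We say that $(u,a)$ has *degree* $n$ if $a$ and the components of $u$ are homogeneous polynomials, of degrees $n$ and $n+1$ respectively, in one finite set of coordinates. We do not assume that $u$ and $a$ are related as in equation (2.5).

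**Result 3.** *Let a complete Lie algebra of transformations contain the translations, the rigid transformations (6.1), and one element $(u,a)$ of degree $n\ge1$ with $a\neq0$. Then it contains $(0,fR)$ for every polynomial $f$ and every $R\in\hat{\mathfrak g}$.*

Commuting with a translation differentiates $u$ and $a$. The algebra therefore contains an element $X_1=(u_1,a_1)$ of degree one with $a_1\ne0$, and also an element of degree zero with $a\ne0$.

An element of degree zero is a pair $(A,a)$. Here $a\in\hat{\mathfrak g}$ is constant, and $A$ is the operator on $V$ defined by $u\cdot\partial(k\cdot z)=(Ak)\cdot z$. This operator has finite rank, since $u$ depends on finitely many coordinates. The commutators are

$$
[(A,a),(B,b)]=([A,B],[a,b]),\qquad [(u_R,R),(A,a)]=([R,A],[R,a]).
\tag{6.2}
$$

The constants $a$ that occur thus form a non-zero $\mathfrak g$-invariant subspace, which must be dense. So we can choose elements $(A_i,b_i)$, $i=1,\ldots,11$, such that $b_i-e_i$ has height at least two.

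The term of lowest height in a multiple commutator of the $b_i$ is the same commutator of the $e_i$, whenever the latter is non-zero. Hence the $b_i$ generate an infinite dimensional Lie algebra. On the other hand, any product of the $A_i$ annihilates their common kernel, which has finite codimension, and maps into the sum of their images, which has finite dimension. Hence the $A_i$ generate a finite dimensional Lie algebra.

Some combination of multiple commutators must therefore vanish on the $A_i$ but not on the $b_i$. It gives an element $(0,c)$ with $c\ne0$ constant. The constants $c$ for which $(0,c)$ is in the algebra form a closed $\mathfrak g$-invariant subspace, and so they fill $\hat{\mathfrak g}$. Subtracting from equation (6.1), the algebra also contains $(u_R,0)$.

Now consider the linear functions $b\in V\otimes\hat{\mathfrak g}$ for which $(0,b)$ is in the algebra. They form a non-zero space, because $[(0,c),X_1]=(0,[c,a_1])$ and $\hat{\mathfrak g}$ has no centre. This space is invariant under $(u_R,0)$, which acts only on the factor $V$. As $V$ is absolutely irreducible, the space has the form $V\otimes\mathfrak c$. The subspace $\mathfrak c$ is closed, and it is $\mathfrak g$-invariant because of the elements $(0,c)$. Thus $\mathfrak c=\hat{\mathfrak g}$.

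Finally,

$$
[(0,fR),(0,f'R')]=(0,ff'[R,R']),
$$

and $\mathfrak g=[\mathfrak g,\mathfrak g]$. Induction on the degree of $f$, followed by completeness, gives the result.

These transformations change any finite set of fields and derivatives at a point in an arbitrary way. So the vielbein again carries no local invariant information.

The hypothesis is met by equation (2.5) with $\Lambda=(x^1)^2P_1$, and by a quadratic three form gauge parameter with non-zero curl. It is also met by a special conformal transformation of the ordinary space-time acting through equation (2.5). Result 3 therefore describes the closure of $E_{11}\otimes_sl_1$ with the conformal algebra, a possibility raised in [2,5].

The linearised conditions of [16] are of third order in derivatives, so every quadratic parameter obeys them. Consider a homogeneous quadratic parameter in finitely many coordinates with $\mu(\partial\Lambda)\neq0$. Result 3 shows that it cannot remain a symmetry of the non-linear theory with unrestricted fields, unless the vielbein is pure gauge.

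The same argument applies to the closure condition of [15]. Take a space of parameters that is invariant under the rigid symmetries and closed under the Lie bracket, and that contains such a quadratic parameter. If the closure condition held, every multiple commutator would again be an $L_\Lambda$. Then $A=0$ would imply $a=0$, which contradicts the element $(0,c)$ constructed above.

## 7 The need for additional fields

The section condition protects the supergravity fields from the shift symmetries. However, the rigid symmetry mixes these fields with the fields of mixed symmetry, which are not protected. We now show that this leaves no room for dynamics of the vielbein alone.

Take the eleven-dimensional section, so that $\mathfrak u$ is the positive level part of $E_{11}$. Consider a system of differential equations for the fields in $E$, each containing finitely many fields and derivatives, which has $E=1$ as a solution. We assume the following.

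(i) The system is invariant under the coordinate transformations $(u,\partial_au^bK^a{}_b)$, under which the fields transform as tensors.

(ii) It is invariant under the rigid transformations in $\mathfrak u$.

(iii) For fields that depend only on $x^1$, it is invariant under the rigid $E_{10}$ of nodes $2,\ldots,11$, with the usual compensating $I_c(E_{11})$ transformations.

The generators in (ii) annihilate $S$, and those in (iii) annihilate $v$. So (ii) and (iii) hold in any $E_{11}$ invariant theory of the vielbein, whether or not it assumes the section condition.

**Result 4.** *Under these assumptions the linearisation of the equations about $E=1$ vanishes identically.*

For $R\in\mathfrak u$, equations (2.2) and (2.4) give $[(0,R),L_{f\xi}]=L_{fR\xi}$. Repeated action of $\mathfrak u$ on the $P_a$ produces every weight space of $V^*$. Assumptions (i) and (ii) therefore imply invariance under all of $\mathcal G(S)$. We do not need to postulate equation (1.1) here.

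Fix $t\ne0$. Let $Z\subset\hat{\mathfrak g}$ be the space of those $R$ for which $e^{tx^1}R$, taken modulo $I_c(E_{11})$, solves the linearised equations. It contains $I_c(E_{11})$ by definition. It also contains the polarisations obtained by acting on $E=1$ with a symmetry. By Result 2 these include everything at levels three and above. By equation (3.6) they include $\lambda$ and every root space with $n_1\geq1$.

Let $\mathfrak g'_\ell$ be the level $\ell$ part of $E_{10}$, and let $\tau$ be the Cartan involution. For $T\in\mathfrak g'_1$ the generator $T+\tau T$ fixes the solution $E=1$. By (iii), $Z$ is invariant under commutation with it.

Suppose that $Z$ contains $\mathfrak g'_r$ for all $r>\ell$, where $\ell$ is $0$, $1$ or $2$. For $R\in\mathfrak g'_{\ell+1}$ we then have

$$
[\tau T,R]=[T+\tau T,R]-[T,R]\in Z .
\tag{7.1}
$$

These commutators span $\mathfrak g'_\ell$. Indeed, by invariance of the form, an element of $\mathfrak g'_{-\ell}$ orthogonal to all of them commutes with $\mathfrak g'_{-1}$. For $\ell=0$ it vanishes because $gl(10)$ acts faithfully on the three form. For $\ell=1,2$ it vanishes because $\mathfrak g'_{-\ell}$ is irreducible and $[\mathfrak g'_{-1},\mathfrak g'_{-\ell}]=\mathfrak g'_{-\ell-1}$ is non-zero.

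Descending from $\ell=2$, we find that $Z$ contains all the non-negative levels of $E_{10}$. The Cartan subalgebra of $E_{11}$ is spanned by $\lambda$ and that of $E_{10}$. Every positive root either belongs to $E_{10}$ or has $n_1\geq1$. Thus $Z$ contains the whole Borel subalgebra.

The linearised equations have constant coefficients by (i), and we have shown that their symbol vanishes at the momenta $tk^1$. By rotation invariance it vanishes on an open set of momenta. As it is a polynomial, it vanishes identically. The same argument applies in Minkowski signature if $x^1$ is taken to be spacelike.

In particular, such a system cannot contain Einstein's equation. This does not affect the low level calculations of [9,10]. It shows that they cannot be completed, using the vielbein alone, to a system of ordinary local equations that has both the rigid symmetry and general covariance in the sense of (i). The theory of [13] avoids the result by including constrained fields.

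## 8 Conclusion

Reference [5] obtained exceptional field theory from the $E_{11}$ non-linear realisation by a truncation in five dimensions, and left open whether the section condition was an effect of that truncation. We have found the gauge algebra of the untruncated theory for every linear space of coordinates. Either the section condition holds, or the vielbein is pure gauge. When it holds, the gauge transformations of exceptional field theory are exact, and the only fields that cannot be shifted away belong to eleven-dimensional or IIB supergravity.

Results 3 and 4 concern the two features of the $E_{11}$ exceptional field theory of [13] that go beyond the original proposal. The section condition cannot be exchanged for conditions on the parameters that still admit the ordinary coordinate transformations. The additional fields cannot be removed while keeping the rigid symmetry and general covariance. We have not derived the dynamics of exceptional field theory, and our arguments do not determine which additional fields are required.

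There are possibilities that our results do not cover. We have considered transformations of the form (2.3) in which $u$ and $a$ do not depend on the fields. Result 1 uses arbitrary parameters on $S$, so it says nothing against Scherk-Schwarz reductions [25], in which the dependence on the additional coordinates is prescribed. Result 3 does not apply to a theory in which every local symmetry depends on infinitely many coordinates, or in which the allowed parameters depend on the fields. Result 4 concerns equations that hold exactly, and not only modulo gauge transformations.

## Appendix A: The stable subspaces of $V$

We prove that a non-zero stable subspace $W\subset V$ is mapped to some $V_J$ by a rigid transformation. By equation (2.2) rigid transformations preserve stability, and they include representatives $r_i$ of the simple Weyl reflections.

Choose a linear function $\phi$ on the weights whose values on the simple roots are positive and rationally independent. We call $\phi(\lambda-\nu)$ the *depth* of the weight $\nu$. Different weights of $V$ have different depths, and only finitely many have depth below any given bound.

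**Subspaces spanned by weight vectors.** Let $U\neq0$ be stable and spanned by weight vectors. As noted in section four, if $f_iw\ne0$ for a weight vector $w$, then some $\mu(w,\xi)$ is a non-zero multiple of $e_i$, and similarly with $e_i$ and $f_i$ exchanged. Hence

$$
f_iU\ne0\ \Rightarrow\ e_iU\subset U,\qquad e_iU\ne0\ \Rightarrow\ f_iU\subset U .
\tag{A.1}
$$

We also use two facts about integrable $sl(2)$ modules. A vector of non-negative weight that is annihilated by $f_i$ is annihilated by $e_i$. A non-zero invariant vector is not in the image of $e_i$.

Among the spaces $0$ and $V_J$, let $U_0$ be a maximal one that is contained in a Weyl image of $U$. Replace $U$ by this image. We show that $U=U_0$.

Suppose not. Let $I$ be the set of nodes with $f_iU_0=0$. For $i\in I$ we also have $e_iU_0=0$, so $r_i$ fixes $U_0$. Consider all images of $U$ under products of the $r_i$ with $i\in I$. Among their weight vectors outside $U_0$, choose one, $w$, of least depth, and replace $U$ by the image that contains it. The weight $\nu$ of $w$ obeys $\nu(h_i)\ge0$ for $i\in I$, since otherwise $r_iw$ would have smaller depth.

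If $e_iw\ne0$, then $f_iU\ne0$. For $i\in I$ this is the first fact above, and for $i\notin I$ it holds because $f_iU_0\neq0$. By equation (A.1), $e_iw\in U$ for all $i$. The minimality of the depth then gives

$$
e_iw\in U_0\qquad\text{for all }i .
\tag{A.2}
$$

If all the $e_iw$ vanish, then $w$ is a multiple of $v$. Then $U_0=0$ and $U$ contains $V_\emptyset$, contrary to the choice of $U_0$.

So some $e_iw$ is non-zero, and $U_0=V_J$ for some $J$. The node $i$ is not in $J$, for otherwise the weight of $w$ would place it in $V_J$. It is not in $I$, by the second fact above. So it is a boundary node. By equation (A.1), $U$ is invariant under $f_i$ and under all $f_j$ with $j\in J$. Hence it contains $V_{J\cup\{i\}}$, again contrary to the choice of $U_0$. This shows that $U$ is a Weyl image of some $V_J$.

**General subspaces.** For $w\in V$ let $w^\flat$ be its weight component of greatest depth. Let $W^\flat$ be the span of the $w^\flat$ with $w\in W$. If $w,w'\in W$ and $\xi$ is a weight vector, then $\mu(w^\flat,\xi)w'^\flat$ is either zero or the deepest component of $\mu(w,\xi)w'\in W$. For general $\xi$ only finitely many of its weight components contribute to $\mu(w^\flat,\xi)w'^\flat$. Thus $W^\flat$ is stable, and so it is a Weyl image of some $V_J$.

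If $W^\flat=V$, induction on the depth gives $W=V$. Otherwise $W^\flat$ is finite dimensional, with the same dimension as $W$, and its weights have multiplicity one.

Let $H$ be the sum of the weights of $W^\flat$, regarded as an element of the Cartan subalgebra. We claim that $W^\flat$ is a full eigenspace of $H$ in $V$. By Weyl covariance it suffices to check this for $V_J$. There $\alpha_j(H)=0$ for $j\in J$, by invariance under the Weyl group of $\mathfrak g_J$. For $i\notin J$ we have $\alpha_i(H)\geq0$, with strict inequality at the boundary nodes. Any weight vector outside $V_J$ is reached from $v$ using at least one boundary node, so it has a smaller eigenvalue than $V_J$. This proves the claim.

For each weight $\nu$ of $W^\flat$, choose $w_\nu\in W$ such that $w_\nu^\flat$ has weight $\nu$. Choose also $\xi_\nu$ of weight $-\nu$ with $\langle\xi_\nu,w_\nu^\flat\rangle=1$. Then

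$$
\sum_\nu\mu(w_\nu,\xi_\nu)=H+N ,
\tag{A.3}
$$

where $N$ contains only positive roots. This element preserves $W$, because $W$ is stable.

We can remove, height by height, the components of $N$ whose roots have $\alpha(H)\neq0$. This gives a rigid transformation $\gamma$, generated by positive roots, with

$$
\gamma(H+N)\gamma^{-1}=H+N_0,\qquad [H,N_0]=0 .
$$

The transformation $\gamma$ does not change deepest components, so $(\gamma W)^\flat=W^\flat$.

The vectors of depth at most some bound form a finite dimensional space that contains $\gamma W$ and is invariant under $H$ and $N_0$. On this space $N_0$ is nilpotent. So $H$ is the semi-simple part of $H+N_0$, and is a polynomial in it. It follows that $\gamma W$ is invariant under $H$ and is spanned by eigenvectors of $H$.

Each of these eigenvectors has its deepest component in $W^\flat$, and so has the same eigenvalue as $W^\flat$. Since $W^\flat$ is the full eigenspace, $\gamma W\subset W^\flat$. The dimensions agree, so $\gamma W=W^\flat$, which is a Weyl image of some $V_J$. This completes the proof.
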